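# Which internally chain transitive sets are ω-limit sets? A classification for tent maps and for all interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all tent maps for which every closed internally chain transitive set is an ω-limit set. The property fails exactly when the critical point is strictly preperiodic to an orientation-preserving cycle in the interior of the interval. The exceptional slopes form a countable dense set of algebraic integers. The best previously known sufficient condition, shadowing, fails for uncountably many slopes. We deduce the result from a necessary and sufficient condition valid for every continuous interval map, which we also make explicit for piecewise monotone maps and for the logistic family.

## 1. Introduction

Let $I=[0,1]$ and let $f:I\to I$ be continuous. A *$\delta$-chain* is a sequence $x_0,\dots,x_n$, $n\ge1$, with $|f(x_i)-x_{i+1}|<\delta$ for $i<n$. We write "$x\leadsto y$ in $S$" if for every $\delta>0$ there is a $\delta$-chain from $x$ to $y$ contained in $S$. A nonempty closed set $L$ is *internally chain transitive* if $x\leadsto y$ in $L$ for all $x,y\in L$.

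Let $\mathrm{ICT}(f)$ be the family of these sets, and let $\omega_f$ be the family of ω-limit sets of $f$. One always has $\omega_f\subset\mathrm{ICT}(f)$ [12]. We ask when equality holds, in particular for the tent maps $T_s(x)=s\min(x,1-x)$, $1<s\le2$, with critical point $c=1/2$.

### Previous results

- Barwell [1] proved that, for piecewise monotone maps with dense precritical points, an internally chain transitive set containing no postcritical point is an ω-limit set.
- Barwell, Davies and Good [2] proved $\mathrm{ICT}(T_s)=\omega_{T_s}$ when $c$ is periodic. They showed that equality fails for the kneading sequences $10^k(110)^\infty$, $k\ge2$, and conjectured that shadowing implies equality.
- Meddaugh and Raines [13] proved that conjecture for all interval maps. By Coven, Kan and Yorke [5], $T_s$ has shadowing for almost every $s\in[\sqrt2,2]$, but shadowing fails for an uncountable dense set of these slopes.
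- Limit shadowing also implies equality. Good, Oprocha and Puljiz [10] showed that for $T_s$ with $s>\sqrt2$ it is equivalent to shadowing, so it gives no further slopes.
- Good and Meddaugh [8] showed that, on any compact metric space, equality is equivalent to *orbital limit shadowing*: every asymptotic pseudo-orbit has the same limit set as some true orbit. This does not say which interval maps have the property. An interval homeomorphism that has it without having shadowing is given in [9].

To my knowledge no classification was known, even for tent maps.

### New results

A *cycle* is a periodic orbit. A point *lands on* a cycle if its orbit meets the cycle. A cycle $P$ of least period $q$ is *positive* if $P\subset(0,1)$ and $f^q$ is strictly increasing near each point of $P$. Itineraries use the symbols $0,C,1$ for points to the left of, equal to, and to the right of $c$.

**Theorem A.** *For $s\in(1,2]$ the following are equivalent.*

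1. $\mathrm{ICT}(T_s)\ne\omega_{T_s}$.
2. *The critical point lands on a positive cycle.*
3. *$s<2$, and the itinerary of $T_s(c)$ is $AB^\infty$, where $A,B$ are words in $\{0,1\}$, $B$ is as short as possible, and $B$ contains an even number of $1$s.*

*The set $E$ of such slopes is dense in $(1,2)$ and consists of algebraic integers.*

Thus equality holds for all but countably many slopes. It holds whenever the critical orbit is infinite, and for every rational or transcendental $s\in(1,2]$. By [5], it holds for uncountably many tent maps without shadowing. Both main theorems of [2] are special cases.

Call $f$ *piecewise monotone* if $I$ is a finite union of intervals on which $f$ is strictly monotone. Its *turning points* are its local extrema in $(0,1)$. Suppose a turning point $c$ first meets a positive cycle at $p=f^k(c)$. Then $f^k$ maps small neighbourhoods of $c$ onto one-sided neighbourhoods of $p$. Adapting a term from [2], we call the other side of $p$ the *hidden side*.

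A *wandering interval* is a nonempty open interval $J$ such that $J,f(J),f^2(J),\dots$ are pairwise disjoint. **We allow $J$ to be attracted to a cycle.**

**Theorem B.** *A piecewise monotone map $f$ satisfies $\mathrm{ICT}(f)\neq\omega_f$ if and only if at least one of the following holds.*

- **(a)** *Some iterate $f^n$, $n\ge1$, is the identity on a nondegenerate interval.*
- **(b)** *Some wandering interval contains a chain recurrent point.*
- **(c)** *Some turning point $c$ lands on a positive cycle, first meeting it at $p$, and the chain class of $p$ contains $c$ and accumulates at $p$ from the hidden side.*

*In particular, a transitive piecewise monotone map has $\mathrm{ICT}(f)=\omega_f$ if and only if no turning point lands on a positive cycle.*

**Theorem C.** *Let $f_a(x)=ax(1-x)$ with $1<a\le4$. Then $\mathrm{ICT}(f_a)\ne\omega_{f_a}$ if and only if either $f_a$ has a cycle of multiplier $+1$, or $a<4$ and $1/2$ lands on a cycle of positive multiplier.*

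These results come from two theorems about arbitrary continuous maps. Throughout, topological notions are relative to $I$, and a closed interval may be a single point.

**Definition.** A *trap* for $L\in\mathrm{ICT}(f)$ is a finite union $W$ of closed intervals such that
$$L\cap\operatorname{int}W\ne\emptyset,\qquad L\not\subset W,\qquad f(W\cap N)\subset W\ \text{ for some neighbourhood $N$ of $L$}.$$
We call the last condition *local invariance*. It holds if and only if every $z\in L\cap W$ has a neighbourhood $B$ with $f(W\cap B)\subset W$.

**Theorem D.** *Let $f:I\to I$ be continuous. A set $L\in\mathrm{ICT}(f)$ is an ω-limit set if and only if it meets no wandering interval and has no trap. If $W$ is a trap for $L$, then $L\cap\partial W$ contains a cycle.*

*In particular, an internally chain transitive set without periodic points is an ω-limit set if and only if all its points are nonwandering.*

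The first assertion is a relative of the characterization of ω-limit sets as "locally expanding" sets by Blokh, Bruckner, Humke and Smítal [3]. The idea of iterating an interval inside a fixed neighbourhood of $L$ is theirs. Our proof is self-contained. The formulation by traps is what allows us to locate the obstruction at a single cycle, as follows.

For a cycle $P$ put $P_r=\{z\in I:\operatorname{dist}(z,P)\le r\}$. A *collar* of $P$ is a union $H=\bigcup_{p\in P}H_p$ of pairwise disjoint closed intervals such that $p$ is an endpoint of $H_p$ and $f(H\cap P_r)\subset H$ for small $r$. We write $P\leadsto y$ if $p\leadsto y$ for some $p\in P$, and similarly $x\leadsto P$.

**Definition.** A cycle $P$ with chain class $\mathcal C$ is a *valve* if it has a collar $H$ satisfying (Out) and at least one of (In1), (In2).

- **(Out)** For every $r>0$ there is $y\in\mathcal C\setminus H$ with $P\leadsto y$ in $(P_r\setminus H)\cup P$.
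- **(In1)** Some $x\in\mathcal C\setminus P$ first meets $P$ at a time $k$ and has a neighbourhood $U$ with $f^k(U)\subset H$.
- **(In2)** For every $r>0$ there is $x\in\mathcal C\setminus P$ with $x\leadsto P$ in $H\cap P_r$.

So chains can enter a valve through the collar and leave outside it, whereas true orbits near $P$ cannot leave the collar.

**Theorem E.** *A continuous map $f:I\to I$ satisfies $\mathrm{ICT}(f)=\omega_f$ if and only if it has no valve and no wandering interval contains a chain recurrent point.*

By [8], Theorems A, B, C and E also classify orbital limit shadowing in their respective classes.

## 2. Chains

Put $\mu(t)=\max\{|f(x)-f(y)|:|x-y|\le t\}$. Moving each term of a $\delta$-chain by at most $t$ produces a $(\delta+t+\mu(t))$-chain. Every $L\in\mathrm{ICT}(f)$ satisfies $f(L)=L$, by compactness.

**Lemma 1.** *Suppose $S$ is compact and $x\leadsto y$ in $S$. There is a compact set $K$ with $\{x,y\}\subset K\subset S$ such that:*

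- *each $z\in K\setminus\{x\}$ lies in $f(K)$, and $x\leadsto z$ in $K$;*
- *each $z\in K\setminus\{y\}$ has $f(z)\in K$, and $z\leadsto y$ in $K$.*

*Proof.* Take $1/n$-chains from $x$ to $y$ in $S$. Along a subsequence, their sets of terms converge in the Hausdorff metric to a set $K$. Any $z\in K$ is a limit of terms $z_n$ of these chains.

If $z\ne y$, the successors of the $z_n$ converge to $f(z)$. If $z\ne x$, their predecessors accumulate at a preimage of $z$. To obtain the required chains in $K$, cut the $n$th chain at $z_n$, replace $z_n$ by $z$, and move the other terms to nearest points of $K$. ∎

A point $x$ is *chain recurrent* if $x\leadsto x$ in $I$. Its *chain class* is the closed set of all $y$ with $x\leadsto y\leadsto x$ in $I$. Every member of $\mathrm{ICT}(f)$ lies in one chain class. Every chain class belongs to $\mathrm{ICT}(f)$; this standard fact follows by applying Lemma 1 to $x\leadsto y$ and to $y\leadsto x$.

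## 3. Sets without traps

This section proves the first assertion of Theorem D.

Suppose $L=\omega(x)$. The orbit of $x$ visits every open interval meeting $L$ infinitely often, so no such interval is wandering. Suppose $W$ is closed, $L\cap\operatorname{int}W\neq\emptyset$, and $f(W\cap N)\subset W$ for a neighbourhood $N$ of $L$. The orbit of $x$ eventually stays in $N$. It then enters $W$ and never leaves, so $L\subset W$. Hence $L$ has no trap.

The converse rests on the following lemma.

**Lemma 2.** *Suppose $L\in\mathrm{ICT}(f)$ meets no wandering interval and has no trap. Let $N$ be a neighbourhood of $L$ that is a finite union of closed intervals. Let $U$ be a closed interval whose interior meets $L$. Put*
$$S_m=\{f^n(u):u\in U,\ 0\le n\le m,\ f^i(u)\in N\text{ for }0\le i<n\}.$$
*Then all but finitely many points of $L$ lie in $\bigcup_m\operatorname{int}S_m$.*

*Proof.* The sets $S_m$ increase, $S_0=U$, and $f(S_m\cap N)\subset S_{m+1}$. Call two points of $\bigcup_mS_m$ equivalent if the segment joining them lies in some $S_m$. The equivalence classes are pairwise disjoint, possibly degenerate, intervals. We call them *pieces*. They have two properties.

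1. An interior point of a piece is an interior point of some $S_m$.
2. If an interval $J\subset N$ lies in one piece, then $f(J)$ lies in one piece.

The first is immediate, and the second follows from the intermediate value theorem.

*Step 1: all but finitely many pieces lie on rays.* For pieces $K,K'$, write $K\to K'$ if $f(K\cap N)$ meets $K'$. Since $K\cap N$ has finitely many components, property 2 shows that $K$ has finitely many successors. Every piece can be reached along arrows from the piece containing $U$.

Call a piece *ordinary* if it misses $\partial N$ and does not contain $U$. Only finitely many pieces are not ordinary. An ordinary piece either misses $N$ and has no successor, or lies in $N$ and is mapped into its unique successor. A *ray* is an infinite path $K_0\to K_1\to\cdots$ of distinct ordinary pieces.

Every ordinary piece lies on a path of ordinary pieces that starts at a successor of a non-ordinary piece. There are finitely many such starting pieces. Each determines a unique maximal path of ordinary pieces, which either is a ray or contains only finitely many different pieces. This proves the claim of Step 1.

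*Step 2: avoiding the rays.* Let $A_0$ be the set of points of $L$ that are interior to a piece, and let $A=\bigcup_{n\ge0}f^n(A_0)$. Then $L\cap\operatorname{int}U\subset A\subset L$, and each point of $A$ lies in a piece. We claim that $A$ meets no piece lying on a ray.

Otherwise there are $x\in A_0$, $n\ge0$ and a ray $K_0\to K_1\to\cdots$ with $f^n(x)\in K_0$. Then $f^{n+i}(x)\in K_i$ for all $i$, so the orbit of $x$ has no repetitions. For $j<n$, the point $f^j(x)$ lies in no $K_i$, since otherwise $f^n(x)\in K_{i+n-j}\neq K_0$.

Choose an open interval $J\ni x$ inside the piece of $x$, so small that $J,\dots,f^{n-1}(J)$ are pairwise disjoint subsets of $N$. By property 2, $f^j(J)$ lies in the piece of $f^j(x)$ for every $j\ge0$. Hence $J$ is a wandering interval meeting $L$, a contradiction.

Therefore the family $\mathcal K$ of pieces meeting $A$ is finite.

*Step 3: a candidate trap.* For $K\in\mathcal K$ and $\rho>0$ put
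$$W_K=\{z\in\overline K:\operatorname{dist}(z,A\cap K)\le\rho\},\qquad W=\bigcup_{K\in\mathcal K}W_K.$$
These sets are finite unions of closed intervals, and $L\cap\operatorname{int}U\subset\operatorname{int}W$. Since $L\cap\operatorname{int}K\subset A$, at most two points of $L\cap\overline K$ lie outside $A\cap K$. We can therefore fix $\rho$ so small that
$$L\cap W_K=\overline{A\cap K}\qquad\text{for all }K\in\mathcal K.$$

Let $z\in L\cap W_K$. Take an open interval $B\subset N$ containing $z$ with $\operatorname{diam}f(B)\le\rho$. The interval $K\cap B$ contains a point $a\in A$. Its image lies in the piece $K'\in\mathcal K$ containing $f(a)$, and within $\rho$ of $f(a)\in A\cap K'$. Thus $f(K\cap B)\subset W_{K'}$. By continuity, $f(W_K\cap B)\subset W_{K'}$. As $\mathcal K$ is finite, $W$ is locally invariant.

Since $W$ is not a trap, $L\subset W\subset\bigcup_{K\in\mathcal K}\overline K$. So all but finitely many points of $L$ are interior to a piece, and property 1 finishes the proof. ∎

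Now suppose $L\in\mathrm{ICT}(f)$ meets no wandering interval and has no trap. If $L$ is finite, it is a cycle and hence an ω-limit set. Assume that $L$ is infinite.

For any open set $V$ meeting $L$ and any $j\ge1$, the set
$$G=\{y\in L:f^k(y)\in V\text{ for some }k\ge j\}$$
is infinite. Indeed, $G$ is nonempty and open in $L$, and $L\setminus G$ is forward invariant. If $G$ were finite, it would be at positive distance from the nonempty set $L\setminus G$. Sufficiently fine chains in $L$ could then not pass from $L\setminus G$ to $G$.

Let $V_1,V_2,\dots$ list the members of a countable base of $I$ that meet $L$, each infinitely often. Let $N_0=U_0=I$, and for $j\geq 1$ let $N_j$ be the closed $1/j$-neighbourhood of $L$. We construct closed intervals $U_j$ whose interiors meet $L$.

Given $U_{j-1}$, apply Lemma 2 to $U_{j-1}$ and $N_{j-1}$. Since the sets $G$ above are infinite, there are $y\in L$, $k_j\ge j$ and $m_j$ with $f^{k_j}(y)\in V_j$ and $y\in\operatorname{int}S_{m_j}$. Choose a closed interval neighbourhood $U_j$ of $y$ with
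$$U_j\subset N_j\cap S_{m_j}\cap f^{-k_j}(V_j).$$

For any $\ell$, pull a point of $U_\ell$ back successively to $U_{\ell-1},\dots,U_0$. This gives a point $x$ and times $0=t_0\le t_1\le\dots\le t_\ell$ such that, for $1\le j\le\ell$,
$$t_j-t_{j-1}\le m_j,\qquad f^{t_j}(x)\in U_j,\qquad f^t(x)\in N_{j-1}\ \text{ for }t_{j-1}\le t<t_j.$$
Each $t_j$ has finitely many possible values, and the conditions on $x$ are closed. A diagonal argument gives one point $x$ and one sequence $(t_j)$ satisfying these conditions for all $j$.

Since $f^{t_j+k_j}(x)\in V_j$ and $k_j\to\infty$, we have $L\subset\omega(x)$. If $t_j\to\infty$, the orbit of $x$ eventually stays in each $N_j$. If $t_j$ is eventually equal to some $t$, then $f^t(x)\in\bigcap_jN_j=L$. In both cases $\omega(x)\subset L$. Thus $L=\omega(x)$. ∎

## 4. Traps and valves

**Proposition 3.** *If $W$ is a trap for $L\in\mathrm{ICT}(f)$, then $L\cap\partial W$ contains a valve.*

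*Proof.* Put $M=L\cap W$ and $Z=L\cap\partial W$. Then $M$ is compact, $f(M)\subset M$, and $Z$ is a finite subset of $M$. Fix $a\in L\cap\operatorname{int}W$ and $b\in L\setminus W$.

*Step 1: a cycle through which chains leave $W$.* Take $r>0$ and put $r'=2r+\mu(r)$. Assume $r$ is so small that:

- $r<\operatorname{dist}(b,M)$;
- no point of $\partial W\setminus L$ is within $r$ of $L$;
- distinct points of $Z\cup f(Z)$ are more than $r'$ apart.

Take $\delta_n$-chains in $L$ from $a$ to $b$, where $r>\delta_n\to0$. Stop each chain at its first term whose distance from $M$ is at least $r$. Let $z_0,\dots,z_m$ be the terms of the stopped chain that follow its last term in $M$. We suppress their dependence on $n$. They lie in $L\setminus W$, and $\operatorname{dist}(z_0,M)<\delta_n$.

For $i<m$, let $\pi_i$ be a point of $M$ nearest to $z_i$. The segment from $z_i$ to $\pi_i$ meets $\partial W$ at a point within $r$ of $L$. That point lies in $Z\subset M$, so it equals $\pi_i$. Thus $\pi_i\in Z$. For $i+1<m$,
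$$|f(\pi_i)-\pi_{i+1}|\le\mu(r)+\delta_n+r<r',$$
so $\pi_{i+1}=f(\pi_i)$.

Pass to a subsequence on which $\pi_0$ is constant and $z_m$ converges to a point $y$. Then $y\in L\setminus W$ and $z_0\to\pi_0$. We must have $m\to\infty$, for otherwise $y$ would be an iterate of $\pi_0$ and would lie in $M$.

Hence the whole orbit of $\pi_0$ lies in $Z$. Some iterate $p=f^e(\pi_0)$ belongs to a cycle $P\subset Z$, and $z_e\to p$. The terms $z_e,\dots,z_m$ lie in $P_{r'}\setminus W$. Therefore
$$p\leadsto y\quad\text{in }(P_{r'}\setminus W)\cup P.$$
Moreover, moving the terms from $a$ to $z_e$ to nearest points of $M$ gives an $r'$-chain in $M$ from $a$ to $p$.

Since $Z$ is finite, the same cycle $P$ occurs for a sequence of values $r\to0$. Fix this $P$. For small $r_0$, the set $H=W\cap P_{r_0}$ is a collar of $P$, because $P\subset\partial W$ and $W$ is locally invariant. The chain class of $P$ contains $L$. We have shown that (Out) holds and that $a\leadsto P$ in $M$.

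*Step 2: entering $P$.* Let $Y$ be the set of points of $M$ that land on $P$. If some $x\in Y$ lies in $\operatorname{int}W$, then $x\notin P$, and local invariance gives (In1).

Otherwise $Y\subset Z$ is finite and $a\notin Y$. Choose $k$ with $f^k(Y)\subset P$. Let $0<r<\min\{r_0,\operatorname{dist}(f^k(a),P)\}$. Take $1/n$-chains in $M$ from $a$ to $P$, and let $u_n$ be the last term of the $n$th chain with $f^k(u_n)\notin P_r$.

Along a subsequence, $u_n\to u\in M$ with $\operatorname{dist}(f^k(u),P)\ge r$. So $u\notin Y$, and $x=f^{k+1}(u)$ belongs to $M\setminus P$.

Apply $f^k$ to the terms following $u_n$. This gives chains in $M\cap P_r\subset H\cap P_r$ whose errors tend to $0$, whose first terms tend to $x$, and whose last terms lie in $P$. Hence $x\leadsto P$ in $H\cap P_r$. This proves (In2). ∎

Points of ω-limit sets are nonwandering, and nonwandering points lie in no wandering interval. So Section 3 and Proposition 3 prove all of **Theorem D**.

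**Proposition 4.** *If $f$ has a valve, then $\mathrm{ICT}(f)\ne\omega_f$.*

*Proof.* Let $P$ be a valve with collar $H$ and chain class $\mathcal C$. If $\mathcal C\notin\omega_f$ we are done, so assume $\mathcal C=\omega(\xi)$. We construct an internally chain transitive set that has a trap.

We distinguish Case 1, where (In1) holds for some fixed $x$ and $k$, and Case 2, where (In2) holds. Fix $r>0$ so small that:

- the points of $P$ are more than $2r+\mu(r)$ apart;
- for each $p\in P$, the set $H\cap[p-2r,p+2r]$ is $\{p\}$, $[p-2r,p]$ or $[p,p+2r]$;
- $f(H\cap P_{2r})\subset H$;
- in Case 1, none of $x,\dots,f^{k-1}(x)$ lies in $P_r$.

The set $O=(P_r\setminus H)\cup P$ is compact. For $z\in O$, let $\pi z$ be the nearest point of $P$. The segment joining $\pi z$ to $z$, written $[\pi z,z]$, lies in $O$.

*Step 1: if $P\leadsto z$ in $O$, then $P\leadsto w$ in $O$ for all $w\in[\pi z,z]$.* Let $z_0,\dots,z_m=z$ be a $\delta$-chain in $O$ with $z_0\in P$ and $\delta<r$. The spacing of $P$ gives $\pi z_{j+1}=f(\pi z_j)$. By the intermediate value theorem, every point of $[\pi z_{j+1},z_{j+1}]$ is at distance less than $\delta$ from $f([\pi z_j,z_j])$. By induction, every point of $[\pi z_j,z_j]$, $j\ge1$, is the end of a $\delta$-chain in $O$ starting at $z_0$.

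*Step 2: a connecting orbit.* The points supplied by (Out) accumulate at some $p\in P$ from one side. By Step 1 there is an open interval $V\subset O\setminus P$ with endpoint $p$ such that $V$ meets $\mathcal C$, and $p\leadsto y$ in $O$ for every $y\in V$.

Let $G=\bigcup_{n\ge0}f^n(V\cup\{p\})$. Each set in this union is an interval meeting $P$, so $G$ has finitely many components. The orbit of $\xi$ enters $V$ and then stays in $G$. Hence $\mathcal C\subset\overline G$, and $\mathcal C\setminus G$ is finite.

In Case 1, $x$ is not periodic. A backward orbit of $x$ in $\mathcal C$ therefore has distinct terms, and one of them lies in $G$. Thus $x\in G$.

In Case 2, infinitely many $x\in\mathcal C\setminus P$ satisfy $x\leadsto P$ in $H\cap P_r$. Choose one that lies in $G$.

In both cases $x=f^\ell(y)$ for some $y\in V$ and some $\ell\geq0$.

*Step 3: the set $L$.* Let $K_{\rm out}\subset O$ be given by Lemma 1 for $p\leadsto y$. In Case 1, let $K_{\rm in}$ be the forward orbit of $x$. In Case 2, let $K_{\rm in}$ be the union of $P$ with the set given by Lemma 1 for $x\leadsto p$ in $H\cap P_r$. In both cases $K_{\rm in}$ is compact and forward invariant, contains $P\cup\{x\}$, and does not contain $y$. Put
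$$L=K_{\rm out}\cup\{y,f(y),\dots,f^\ell(y)\}\cup K_{\rm in}.$$
Every $z\in L$ satisfies $p\leadsto z\leadsto p$ in $L$. Hence $L\in\mathrm{ICT}(f)$.

*Step 4: the trap.* In Case 1, the points $x,\dots,f^{k-1}(x)$ are isolated in $L$, and $L\cap H$ is finite. Choose $\rho>0$ with $L\cap H\cap P_\rho=P$. Then choose a closed interval neighbourhood $U$ of $x$ so small that $f^k(U)\subset H\cap P_\rho$ and $L\cap f^i(U)=\{f^i(x)\}$ for $i<k$. Put
$$W=(H\cap P_\rho)\cup\bigcup_{i<k}f^i(U).$$

In Case 2, the set $(L\cap H)\setminus K_{\rm in}$ is finite and $x\in\operatorname{int}H$. Put
$$W=\{z\in H:\operatorname{dist}(z,K_{\rm in})\le\rho\},$$
with $\rho>0$ so small that $W$ misses that finite set.

In both cases $W$ is a finite union of closed intervals, $L\cap W=K_{\rm in}$, $x\in\operatorname{int}W$ and $y\notin W$. It remains to check local invariance.

In Case 1, each $f^i(U)$ with $i<k$ is mapped into $W$, and points of $H$ near $P$ are mapped into $H\cap P_\rho$. In Case 2, points of $H$ near a point $z\in K_{\rm in}$ are mapped into $H$, and to within $\rho$ of $f(z)\in K_{\rm in}$.

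So $W$ is a trap for $L$, and $L\notin\omega_f$ by Theorem D. ∎

**Proof of Theorem E.** If a chain recurrent point lies in a wandering interval, its chain class is not an ω-limit set. If there is a valve, Proposition 4 applies. If neither happens, then no $L\in\mathrm{ICT}(f)$ meets a wandering interval, and by Proposition 3 none has a trap. Theorem D then gives $\mathrm{ICT}(f)=\omega_f$. ∎

## 5. Piecewise monotone maps

Let $f$ be piecewise monotone. It maps small one-sided neighbourhoods homeomorphically onto one-sided neighbourhoods, so it sends each side of a point $z$ to a side of $f(z)$.

Let $P$ be a positive cycle of period $q$, and put $g=f^q$. A side of $p\in P$ is *repelling* if $|g(z)-p|>|z-p|$ for all $z\ne p$ near $p$ on that side. Each such $z$ has a backward $g$-orbit converging monotonically to $p$.

**Lemma 5.** *Suppose (a) and (b) fail. If the chain class $\mathcal C$ of a positive cycle $P$ accumulates at $p\in P$ from one side, then that side is repelling.*

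*Proof.* Say it is the right side, and suppose it is not repelling. Then there is $z_0>p$ with $g(z_0)\le z_0$, so close to $p$ that $g$ is strictly increasing on $J=[p,z_0]$ and $J,\dots,f^{q-1}(J)$ are pairwise disjoint. In particular $g(J)\subset J$.

A point of $(p,z_0)$ not fixed by $g$ lies in an open interval $U\subset J$ with $g(U)\cap U=\emptyset$. By monotonicity, $U$ is wandering. Since (b) fails, $g$ fixes $\mathcal C\cap(p,z_0)$ pointwise. Since (a) fails, this set contains no nondegenerate interval.

We can therefore choose $u<v$ in $(p,z_0)\setminus\mathcal C$ with $D=\mathcal C\cap[u,v]\ne\emptyset$. The set $D$ is fixed pointwise by $g$ and is at positive distance from $\mathcal C\setminus D$. So every sufficiently fine chain in $\mathcal C$ that starts in $D$ lies in $D$ at all times divisible by $q$.

But there are arbitrarily fine chains in $\mathcal C$ from $D$ to $P$, and they can be prolonged along $P$ to a length divisible by $q$. This contradicts $D\cap P=\emptyset$. ∎

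**Proof of Theorem B.** Suppose $f^n$ is the identity on a nondegenerate closed interval $J$. Then $L=\bigcup_{i<n}f^i(J)$ is internally chain transitive, since chains can drift along $J$. If $L=\omega(x)$, the orbit of $x$ enters $J$ and is therefore finite, which is impossible. So (a) implies $\mathrm{ICT}(f)\ne\omega_f$. By Theorem E, so does (b).

Assume now that (a) and (b) fail. By Theorem E, it suffices to show that (c) holds if and only if there is a valve.

*Condition (c) gives a valve.* Let $P$ be the cycle of $p$, of period $q$. Let $J$ be a small closed one-sided neighbourhood of $p$ on the side that is not hidden. Then $H=\bigcup_{i<q}f^i(J)$ is a collar, and $c$ satisfies (In1). By Lemma 5 the hidden side is repelling. So, for any $r>0$, points of the chain class close enough to $p$ on the hidden side have backward orbits in $P_r\setminus H$ converging to $P$. This gives (Out).

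*A valve gives condition (c).* Let $P$ be a valve of period $q$, with collar $H$ and chain class $\mathcal C$. Since $f$ collapses no interval, each of (In1) and (In2) forces some $H_p$ to be nondegenerate, and then every $H_p$ is nondegenerate. Call the sides occupied by $H$ *inner*, and any other sides of points of $P$ *outer*. The map $f$ sends inner sides to inner sides.

By (Out) and Lemma 1, for every small $r$ there is an infinite backward orbit in $P_r\setminus H$. It follows $P$ backwards. Hence every point of $P$ has an outer side, and $f$ sends outer sides to outer sides. Thus $P$ is positive. By (Out) and invariance, $\mathcal C$ accumulates on every outer side.

Suppose (In2) holds. Then $\mathcal C$ also accumulates on every inner side, and by Lemma 5 these sides are repelling. So for small $r$, every orbit starting in $(H\cap P_r)\setminus P$ leaves $H\cap P_r$: otherwise its $f^q$-iterates would converge monotonically to a fixed point of $f^q$ in $(H\cap P_r)\setminus P$. On the other hand, Lemma 1 shows that the point $x$ in (In2) has its whole orbit in $H\cap P_r$. This is a contradiction.

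So (In1) holds for some $x$, $k$ and $U$. Condition (In1) passes to preimages of $x$ in $\mathcal C$, and $x$ is not periodic, so we may assume $x\in(0,1)$. The set $f^k(U)$ lies on one side of $p=f^k(x)$. Hence one of $x,\dots,f^{k-1}(x)$ is a turning point. Let $c=f^i(x)$ be the first. Then $c\in\mathcal C$ and $f^i(U)$ is a neighbourhood of $c$. The hidden side of $p$ is therefore the outer side, and (c) holds.

Finally, if $f$ is transitive, then $I$ is an ω-limit set and is the only chain class. Conditions (a) and (b) fail, and (c) says only that a turning point lands on a positive cycle. ∎

We use the following observation twice. A *precritical point* is a point whose orbit contains $c$.

**Lemma 6.** *Suppose a turning point $c$ first meets a positive cycle at $p$. If the hidden side is repelling and contains precritical points arbitrarily close to $p$, then (c) holds.*

*Proof.* A precritical point $y$ close to $p$ on that side has a backward orbit converging to the cycle. So $p\leadsto y\leadsto c\leadsto p$ in $I$. ∎

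## 6. Tent maps: proof of Theorem A

**The equivalences.** Condition (a) fails because $T_s^n$ has slopes $\pm s^n$. The length of an interval not containing $c$ is multiplied by $s$ under $T_s$. So every nondegenerate interval has infinitely many iterates containing $c$. Consequently there are no wandering intervals, precritical points are dense, and distinct points have distinct itineraries.

Both sides of every point of a positive cycle are repelling. Theorem B and Lemma 6 now give (1)⇔(2).

Since itineraries separate points, the itinerary of $T_s(c)$ has the form $AB^\infty$ over $\{0,1\}$, with $B$ shortest, exactly when $c$ lands on a cycle of period $|B|$ not containing $c$. The multiplier of that cycle is positive exactly when $B$ has an even number of $1$s. For $s<2$ the critical orbit stays in $(0,1)$, while for $s=2$ it lands on $0$. This gives (2)⇔(3).

**Algebraicity.** The numbers $u_n=2T_s^n(c)$ satisfy $u_1=s$ and $u_{n+1}\in\{su_n,\ s(2-u_n)\}$. So $u_n$ is the value at $s$ of an integer polynomial of degree $n$ with leading coefficient $\pm1$. For $s\in E$ we have $u_m=u_n$ for some $m>n\geq1$. Hence $s$ is an algebraic integer.

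**Density.** We use two standard facts [4, 7]. First, the itinerary of $c$ determines the entropy $\log s$, and hence determines $s$. Second, for $s>\sqrt2$, every nondegenerate subinterval of the core $[T_s^2(c),T_s(c)]$ is mapped onto the core by some iterate. The core contains every cycle other than $\{0\}$.

Suppose an open interval $S\subset(\sqrt2,2)$ misses $E$. We first construct a positive cycle depending continuously on $s$. Let $t=s/(1+s)$ be the nonzero fixed point. For even $n\ge2$ put
$$p(s)=t\,\frac{s^n-1}{s^{n+1}-1},\qquad y_j=t+(-s)^{j-n}\bigl(p(s)-t\bigr)\quad(0\le j\le n).$$
Then $0<p(s)<1-t<c$, and
$$y_0=s\,p(s),\qquad y_{j+1}=s(1-y_j),\qquad y_n=p(s).$$
For odd $j$ we have $y_j>t>c$. For even $j<n$ we have $y_j\ge y_{n-2}$. As $n\to\infty$,
$$y_{n-2}\to t-\frac{2t-1}{s^2}>\frac12,$$
because $s^2>2$. So for large even $n$, the point $p(s)$ is periodic, with one point of its cycle to the left of $c$ and $n$ points to the right. This cycle is positive. After shrinking $S$, one value of $n$ works for all $s\in S$.

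Put $\varphi_j(s)=T_s^j(c)$. The itinerary of $c$ is not constant on $S$. By continuity there are $j\ge1$ and $s_0,s_1\in S$ with $\varphi_j(s_0)=c\ne\varphi_j(s_1)$. Choose $x$ strictly between $c$ and $\varphi_j(s_1)$ with $T_{s_1}^m(x)=p(s_1)$ for some $m$. The orbit of $x$ avoids $c$, since $s_1\notin E$.

Pull $p(s)$ back by the sequence of inverse branches $z\mapsto z/s$ and $z\mapsto1-z/s$ used by this orbit. We obtain continuous functions $x_0(s),\dots,x_m(s)=p(s)$ on $S$, with $x_0(s_1)=x$.

None of these functions takes the value $c$. Otherwise, move from $s_1$ to the first parameter at which one of them does. There the points still form an orbit, so that parameter belongs to $E$. Hence $T_s^m(x_0(s))=p(s)$ throughout $S$.

The point $x_0(s)$ is strictly between $c$ and $\varphi_j(s)$ at $s=s_1$, but not at $s=s_0$. So $x_0(s)=\varphi_j(s)$ for some $s\in S$. This $s$ lies in $E$, a contradiction. Thus $E$ is dense in $(\sqrt2,2)$.

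Finally, let $s<\sqrt2$ and $J=[1-t,t]$. The map $T_s^2|_J$ is affinely conjugate to $T_{s^2}$, and $J\cap T_s(J)=\{t\}$. A positive cycle of $T_{s^2}$ therefore gives a positive cycle of $T_s$ of twice the period. So $s^2\in E$ implies $s\in E$. By induction, $E$ is dense in $(1,2)$. ∎

## 7. The logistic family: proof of Theorem C

Write $f=f_a$ and $c=1/2$. We use two classical results.

- **(Q1)** If an interval is wandering, or is nondegenerate and contains no precritical point, then every orbit starting in it converges to a cycle. This is Guckenheimer's theorem [11] together with the homterval lemma; see [7, Chapters II and IV].
- **(Q2)** If a cycle $P$ of least period $q$ has multiplier $\lambda\in[-1,1]$, then the orbit of $c$ converges to $P$, and it does not land on $P$ unless $c\in P$. If $\lambda=1$, then $(f^q)''\ne0$ on $P$. These are consequences of Fatou's theorems on critical points in attracting and parabolic basins, since $f$ has only one critical point in $\mathbb C$; see [6, Chapter III].

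An orbit converging to a cycle with $|\lambda|>1$ must land on it. Only countably many points land on cycles, and none of them lies in a wandering interval.

Condition (a) never holds, since $f^n$ is a nonlinear polynomial. By Theorem B it remains to identify (c) and (b).

**Condition (c) holds exactly when $a<4$ and $c$ lands on a cycle of positive multiplier.** Necessity is immediate, since a positive cycle cannot contain $c$, and for $a=4$ the critical point lands on $0$. Conversely, if $a<4$ and $c$ lands on such a cycle, the cycle is positive and $c$ is strictly preperiodic. By (Q2), every cycle has $|\lambda|>1$. By (Q1), precritical points are dense. Lemma 6 gives (c).

**Condition (b) holds exactly when some cycle has multiplier $1$.** Suppose a chain recurrent point $x$ lies in a wandering interval. By (Q1), its orbit converges to a cycle $P$ without landing on it. So the multiplier $\lambda$ of $P$ lies in $[-1,1]$.

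If $|\lambda|<1$, then $P$ is asymptotically stable. The same holds if $\lambda=-1$. In that case $f^{2q}$ is increasing near a point $p\in P$, has $p$ as an isolated fixed point, and has orbits converging to $p$ from both sides. In the basin of an asymptotically stable cycle, only the points of the cycle are chain recurrent. Hence $\lambda=1$.

Conversely, let $P$ have multiplier $1$ and let $p\in P$. Since $f'(0)=a>1$, the cycle lies in $(0,1)$. By (Q2), one side of $p$ is repelling. On the other side, points near $p$ converge monotonically to $p$ under $f^q$ and lie in wandering intervals.

Take a small open interval close to $p$ on the repelling side. It contains a point $y$ whose orbit converges to $P$ without landing on it. If the interval contains a precritical point, this follows from (Q2). If not, take any point of the interval that lands on no cycle. By (Q1) its orbit converges to a cycle with $|\lambda|\le1$, and by (Q2) that cycle is $P$.

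The point $y$ also has a backward orbit converging to $P$, so every point of its forward orbit is chain recurrent. This orbit eventually approaches $p$ from the attracting side, and hence enters a wandering interval. So (b) holds. ∎
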